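\documentclass[12pt]{elsart}
\usepackage{amsfonts,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Definition}{Definition}
\newtheorem{Lemma}{Lemma}

\newenvironment{Proof}{{\bf Proof:}}{\hfill\rule{2mm}{2mm}\abst}
\newcommand{\abst}{\vspace{2ex}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}
\begin{frontmatter}
\title{Polygonal Transience of Random Walks on Finitely Generated Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Siegmund-Schultze and v.~Weizs\"{a}cker showed that a three-dimensional random walk with independent components remains transient if its consecutive sites are joined by straight lines. We determine the finitely generated groups on which this phenomenon occurs. Unless the group is virtually $\ZZ^d$ with $d\le 2$, every generating random walk remains transient when its sites are joined along cyclic subgroups or along stationary geodesics. No moment or symmetry condition is needed. In particular, directionally reinforced random walks are transient on all Cayley graphs of at least cubic growth. The main step is a version of Gromov's theorem modulo arbitrary cyclic subgroups.
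\end{abstract}
\end{frontmatter}

\section{Introduction}

The starting point of this paper is the work \cite{SW2} of Siegmund-Schultze and v.~Weizs\"{a}cker. They call a random walk 'polygonally transient' if every bounded set meets only finitely many of the segments between consecutive sites. From their level crossing estimate \cite{SW1} they deduced this property for three-dimensional walks with independent components, and with it the transience conjecture of \cite{MMW} for directionally reinforced walks. They also found a transient planar walk which is not polygonally transient. So the two notions differ, and one wants to know on which spaces polygonal transience is automatic.

For classical transience on finitely generated groups the answer is Varopoulos' theorem \cite{Var}: a recurrent generating random walk exists only if the group is virtually $\ZZ^d$ with $d\le2$ (finite groups included). We prove that the polygonal problem has the same answer.

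Throughout, $G$ is a group with a finite symmetric generating set $\Sigma$, $e\notin\Sigma$, and word length $|\cdot|$. There are two natural kinds of straight lines in $G$.

\begin{Definition}
A \emph{flight} consists of a random integer $T\ge0$ and a random sequence $\gamma_0=e,\gamma_1,\gamma_2,\dots$ in $G$ of one of the following types.

(a) \emph{Algebraic:} $\gamma_j=g^j$, where the pair $(g,T)$ has an arbitrary law.

(b) \emph{Geodesic:} $|\gamma_i^{-1}\gamma_j|=|i-j|$ for all $i,j$, and given $T$ the sequence of increments $\gamma_{j-1}^{-1}\gamma_j$ is stationary.

Its \emph{step} is $X=\gamma_T$. Independent copies $(\gamma^{(n)},T_n)$ with steps $X_n$ define the random walk $S_n=X_1\cdots X_n$ and its \emph{edges} $L_n=\{S_{n-1}\gamma^{(n)}_j:0\le j\le T_n\}$. The walk is \emph{polygonally transient} if a.s.\ every finite set meets only finitely many edges.
\end{Definition}

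\begin{Theorem}\label{main}
Suppose that $G$ is not virtually $\ZZ^d$ with $d\le2$. If the support of the step of a flight generates $G$ as a group, then
\[
\sum_{n=1}^\infty P(x\in L_n)<\infty\quad\mbox{for all }x\in G .
\]
In particular the walk is polygonally transient.
\end{Theorem}

On the excluded groups already the simple random walk is recurrent, so the classification is complete. Some notion of straightness is needed on every group. Indeed, let each step of a simple random walk be preceded by a closed tour through the ball of radius $R$ around the current site, where $P(R\ge n)=1/n$. Then $e$ is visited infinitely often by Borel--Cantelli.

On $\ZZ^d$ the theorem covers Euclidean segments, with no independence of the components. Given a step $X\neq0$, the unit cubes met by a generic line of direction $X$ form a lattice geodesic whose increments have period $T=\|X\|_1$. Start it at a uniformly chosen point of a period. This gives a geodesic flight with step $X$, whose edge has bounded Hausdorff distance from the segment $[0,X]$.

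The model of \cite{MMW} makes sense on any Cayley graph. A particle multiplies its position from the right $T$ times by the same generator $s\in\Sigma$. Then it chooses a new direction uniformly from $\Sigma\setminus\{s\}$ and a new copy of $T$, independently of the past, and continues in the same way.

\begin{Theorem}\label{drrw}
Suppose that $G$ is not virtually $\ZZ^d$ with $d\le2$, and that the elements $s^t$ with $s\in\Sigma$, $P(T=t)>0$ generate $G$. Then the directionally reinforced random walk a.s.\ visits every vertex only finitely often.
\end{Theorem}

For $\ZZ^d$ this is Theorem 2 of \cite{SW2}. The planar model was analysed further in \cite{CLOR}. Step-reinforced walks, whose memory is of a different kind, have been studied on groups in \cite{PQ}. The arguments of \cite{SW2,CLOR} rest on coordinates and on Fourier analysis, and we know of no earlier result on polygonal transience in general groups.

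Decay of return probabilities alone does not give the theorems, since an edge can be arbitrarily long and cyclic subgroups can be heavily distorted. In section 2 we reduce both theorems to a Hardy inequality. In section 3 we prove an isoperimetric inequality which holds uniformly modulo all cyclic subgroups, with two families of exceptional groups. In section 4 these are treated by a substitute for the level crossing estimate. We do not settle the case of arbitrary, non-stationary geodesics.

\section{Transience from a Hardy inequality}

The letters $c,C$ denote positive constants which may depend on $G$, $\Sigma$ and the law of the flight, but not on its realization. For real $f\in\ell^2(G)$ and $w\in G$ put $R_wf(y)=f(yw)$ and $\nabla_wf=f-R_wf$. Then $\|\nabla_{vw}f\|\le\|\nabla_vf\|+\|\nabla_wf\|$ and $\|\nabla_{w^{-1}}f\|=\|\nabla_wf\|$. Let
\[
D_0(f)=\sum_{s\in\Sigma}\|\nabla_sf\|^2,\qquad D(f)=\EE\|\nabla_Xf\|^2 .
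\]
We have $\|\nabla_wf\|^2\le|w|^2D_0(f)$. Each $s\in\Sigma$ is a product of atoms of $X$ and their inverses, so $D_0\le CD$.

For $A\subset G$ and a quadratic form $D'$ let $W(A,D')$ be the least $W\le\infty$ with
\[
\sum_{y\in A}f(y)^2\le W\,D'(f)\quad\mbox{for all }f\in\ell^2(G),
\]
and write $W(A)=W(A,D)$. For the forms used here this \emph{Hardy constant} is monotone and subadditive in $A$ and invariant under left translations.

Let $I=\{\gamma_0,\dots,\gamma_{2T}\}$, except that for an algebraic flight whose $g$ has finite order we put $I=\langle g\rangle$. Sections 3 and 4 are devoted to the following statement.

\begin{Theorem}\label{hardy}
Under the assumptions of Theorem \ref{main}, $\EE\,W(I)<\infty$.
\end{Theorem}

\textbf{Proof of Theorem \ref{main}.} Let $U(y)=\sum_{n\ge0}P(S_n=y)$. By Lemma \ref{green} in the Appendix, every finite $A\subset G$ satisfies
\begin{equation}\label{pairs}
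\sum_{y,z\in A}U(y^{-1}z)\le C|A|\,W(A).
\end{equation}
With $L=\{\gamma_0,\dots,\gamma_T\}$, independence gives
\[
\sum_nP(x\in L_n)\le\EE\sum_{y\in L}U(xy^{-1}).
\]
We apply (\ref{pairs}) to $A=I\cup Ix^{-1}$. Since $f(yx^{-1})^2\le2f(y)^2+2(\nabla_{x^{-1}}f(y))^2$, we have $W(A)\le3W(I)+C|x|^2$.

If $\gamma$ is injective, we keep only the pairs $y=\gamma_{i+j}x^{-1}$, $z=\gamma_i$ with $0\le i,j\le T$. As $|A|\le4(T+1)$, this yields
\[
\frac1{T+1}\sum_{i=0}^T\sum_{j=0}^TU(x\gamma_{i+j}^{-1}\gamma_i)\le CW(A).
\]
For an algebraic flight $\gamma_{i+j}^{-1}\gamma_i=\gamma_j^{-1}$. For a geodesic flight these two elements have the same law given $T$. If $g$ has finite order, all pairs $y\in Ix^{-1}$, $z\in I$ together give $\sum_{h\in\langle g\rangle}U(xh)\le CW(A)$. Thus in every case
\begin{equation}\label{edge}
\EE\sum_{y\in L}U(xy^{-1})\le C\left(\EE\,W(I)+|x|^2\right)<\infty ,
\end{equation}
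and Borel--Cantelli applies. \hfill\rule{2mm}{2mm}\abst

\textbf{Proof of Theorem \ref{drrw}.} Let $D$ and $W$ refer to the algebraic flight in which $g$ is uniform on $\Sigma$ and independent of $T$. Position and direction at the beginning of each run form a doubly stochastic Markov chain on $G\times\Sigma$. Writing $f_s=f(\cdot,s)$, the form which Lemma \ref{green} attaches to this chain is
\[
\tilde D(f)=\frac1{|\Sigma|-1}\sum_{s\ne s'}\EE\|f_s-R_{s^T}f_{s'}\|^2 .
\]
We have $|\Sigma|\ge3$, since $G$ is not virtually cyclic. Given $s',s''$, choose $s$ different from both. Then
\[
\|f_{s'}-f_{s''}\|\le\|f_s-R_{s^T}f_{s'}\|+\|f_s-R_{s^T}f_{s''}\| ,
\]
so $\|f_{s'}-f_{s''}\|^2\le C\tilde D(f)$. By the triangle inequality it follows that $D(f_s)\le C\tilde D(f)$ for every $s$. Hence $A\times\Sigma$ has Hardy constant at most $CW(A)$ with respect to $\tilde D$.

Let $\tilde U(y)$ be the Green function from $(e,s)$ to $(y,s')$, summed over $s,s'$. By Lemma \ref{green} it satisfies (\ref{pairs}), and therefore also (\ref{edge}). The expected number of runs through $x$ is at most $|\Sigma|\,\EE\sum_{y\in L}\tilde U(xy^{-1})$, which is finite. Each run has finite length, so the assertion follows. \hfill\rule{2mm}{2mm}\abst

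\section{Isoperimetry modulo cyclic subgroups}

\subsection{Results}

For a subgroup $H$ and a nonempty finite set $F$ of right cosets of $H$ put
\[
\varepsilon(F)=\max_{s\in\Sigma}\frac{|Fs\setminus F|}{|F|}.
\]
A conjugation invariant family $\mathcal H$ of subgroups is called \emph{$d$-isoperimetric} if there is $c>0$ such that $\varepsilon(F)\ge c|F|^{-1/d}$ for all $H\in\mathcal H$ and all such $F\subset H\backslash G$. By Lemma \ref{sobolev}, the members of a $3$-isoperimetric family have uniformly bounded Hardy constants.

An element $a$ of infinite order is \emph{commensurated} if for every $x\in G$ there are nonzero integers $m,n$ with $xa^nx^{-1}=a^m$. Then $\Delta(x)=m/n$ defines a homomorphism $G\to\mathbb Q^*$. We call $G$ \emph{dilating} if it has a commensurated element for which $\Delta$ takes a value different from $\pm1$.

\begin{Theorem}\label{iso}
Suppose that $G$ is neither virtually nilpotent nor dilating. Then the family of all cyclic subgroups is $d$-isoperimetric for every $d$. For every random walk whose steps generate $G$,
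\[
\sup_{H\ \mathrm{cyclic}}\ \sum_{n=0}^\infty P(S_n\in H)<\infty .
\]
\end{Theorem}

\noindent\textbf{Remark} Neither exception can be dropped. The lines in $\ZZ^3$ are recurrent sets for the simple random walk. In the dilating group $\langle a,t\mid tat^{-1}=a^2\rangle$, which has exponential growth, the $n$ cosets $\langle a\rangle t^j$, $0\le j<n$, are fixed by $a$. They form a set with $\varepsilon(F)=1/n$.

\subsection{The main idea of the proof}

Suppose that $F\subset H\backslash G$ has a small boundary. A typical point of $F$ then stays in $F$ for a long time under a random walk, and so does the whole tuple of its neighbours. This tuple has only polynomially many possible positions in $F$. Its stabilizer is usually normal, because a subgroup of a cyclic group is determined by its order or its index. So a quotient of $G$ by a cyclic group looks polynomial at one large scale, and the finitary form of Gromov's theorem applies.

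The basic estimate is the one of Coulhon and Saloff-Coste \cite{CSC}. If one writes $w$ as a word and considers the first exit from $F$, one gets
\begin{equation}\label{exit}
|\{p\in F:pw\notin F\}|\le|w|\,\varepsilon(F)\,|F| .
\end{equation}

\subsection{The stabilizer of the neighbours}

\begin{Lemma}\label{neigh}
Let $\Lambda\le G$ be a subgroup which is not virtually nilpotent, with a finite symmetric generating set $\Theta\ni e$. Let $\mathcal H$ be a conjugation invariant family of cyclic subgroups of $G$. Assume that for every $H\in\mathcal H$ the group
\[
K_H=\Lambda\cap\bigcap_{\sigma\in\Theta}\sigma^{-1}H\sigma
\]
is normal in $\Lambda$. Then $\mathcal H$ is $d$-isoperimetric for every $d$.
\end{Lemma}

\begin{Proof}
1. No quotient $\Lambda/K_H$ is virtually nilpotent. Indeed, the cyclic group $K_H$ has a finite automorphism group, so it is centralized by a subgroup of finite index in $\Lambda$. A central extension of a nilpotent group is nilpotent, so otherwise $\Lambda$ itself would be virtually nilpotent.

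Let $m=|\Theta|$, and let $w_r$ be a product of $r$ independent uniform elements of $\Theta$. By (\ref{uniform}) in the Appendix there is $C_1$ such that
\[
P(w_r\in K_Hy)\le C_1r^{-md}\quad\mbox{for all }H\in\mathcal H,\ y\in\Lambda,\ r\ge1 .
\]

2. Let $F$ be a finite set of cosets of a member of $\mathcal H$, and let $p\in F$. The stabilizer $H$ of $p$ belongs to $\mathcal H$. The stabilizer in $\Lambda$ of the tuple $(p\sigma)_{\sigma\in\Theta}$ is $K_H$. So the elements of $\Lambda$ which move this tuple into $F^m$ form at most $|F|^m$ cosets of $K_H$. For $r=\lceil(2C_1)^{1/(md)}|F|^{1/d}\rceil$ we get
\[
P(p\sigma w_r\in F\mbox{ for all }\sigma\in\Theta)\le|F|^mC_1r^{-md}\le\frac12 .
\]
Now average over $p\in F$ and use (\ref{exit}). With $b=\max_{\sigma\in\Theta}|\sigma|$ this gives $\frac12\le mb(r+1)\varepsilon(F)$, as required.
\end{Proof}

\textbf{Proof of Theorem \ref{iso}.} Take $\Lambda=G$ and $\Theta=\Sigma\cup\{e\}$. For $\sigma\in\Theta$ both $K_H$ and $\sigma K_H\sigma^{-1}$ are subgroups of $H$. If they are finite, they have the same order and hence coincide. If they are infinite, a generator of $H$ is commensurated, because the elements $x$ satisfying the defining relation form a subgroup containing $\Theta$. Since $G$ is not dilating, $\Delta(\sigma)=\pm1$, and the two subgroups coincide again. So $K_H$ is normal and Lemma \ref{neigh} applies.

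Lemma \ref{sobolev} now gives $W(H)\le C$ for all cyclic $H$. Apply (\ref{pairs}) with $A=H$ if $H$ is finite. If $H=\langle h\rangle$ is infinite, apply it with $A=\{e,h,\dots,h^n\}$ and let $n\to\infty$. In both cases $\sum_{y\in H}U(y)\le C$. \hfill\rule{2mm}{2mm}\abst

\subsection{Dilating groups}\label{dil}

Let $G$ be dilating. Fix a corresponding element $a$ and some $t\in G$ with $\Delta(t)\ge4$. Call $u\in G$ \emph{parallel} if $u^n=a^m$ for some nonzero integers $m,n$, and put $\psi(u)=m/n$. Also put $\psi(e)=0$. Conjugates of parallel elements are parallel, and
\[
\psi(xux^{-1})=\Delta(x)\psi(u),\qquad \Delta(u)=1 .
\]
Let $\mathcal C$ be the family of cyclic subgroups generated by a parallel element. On each of them $\psi$ is an injective homomorphism.

\begin{Lemma}\label{dichotomy}
(a) The cyclic subgroups outside $\mathcal C$ form a $3$-isoperimetric family.

(b) Either $\mathcal C$ is $3$-isoperimetric, or the following holds:

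$(*)$ On every subgroup $\Lambda$ generated by finitely many parallel elements there is a homomorphism to $\mathbb Q$ which agrees with $\psi$ on all parallel elements of $\Lambda$.
\end{Lemma}

\begin{Proof}
1. Choose positive integers with $ta^{n_0}t^{-1}=a^{m_0}$, so that $m_0\ge4n_0$. If $n=km_0+j$ with $0\le j<m_0$, then $a^n=ta^{kn_0}t^{-1}a^j$ and $kn_0\le n/4$. By induction $|a^n|\le C\log(2n)$. A cyclic group $H\notin\mathcal C$ meets $\langle a\rangle$ trivially. So Lemma \ref{criterion} applies to $w=a^n$ with $n$ uniform on $\{1,\dots,r^3\}$. This proves (a).

2. Let $\Lambda$ be generated by finitely many parallel elements. Some $a^M\ne e$ is a power of each of them. Hence $Z=\langle a^M\rangle$ is central in $\Lambda$, and $\Delta=1$ on $\Lambda$.

Suppose that $\Lambda/Z$ is virtually cyclic. The preimage $B$ of a cyclic subgroup of finite index is abelian. Since $\mathbb Q$ is divisible, $\psi|_Z$ extends to a homomorphism $\varphi:B\to\mathbb Q$. The transfer $V:\Lambda\to B$ is a homomorphism with $V(z)=z^{[\Lambda:B]}$ for $z\in Z$. Thus $[\Lambda:B]^{-1}\varphi\circ V$ agrees with $\psi$ on $Z$. It then agrees with $\psi$ on every parallel element of $\Lambda$, because such an element has a nontrivial power in $Z$.

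It remains to show that $\mathcal C$ is $3$-isoperimetric if, for one such $\Lambda$, the group $\Lambda/Z$ is not virtually cyclic.

3. Assume that $\Lambda$ is not virtually nilpotent. For $H\in\mathcal C$, $k\in K_H$ and $\sigma\in\Theta$, the elements $k$ and $\sigma k\sigma^{-1}$ lie in $H$ and have the same value of $\psi$. So they are equal, and Lemma \ref{neigh} applies.

4. Assume that $\Lambda$ is virtually nilpotent. Then the ball of radius $r$ in $\Lambda/Z$ has at least $cr^2$ elements, and the finite subgroups of $\Lambda/Z$ have bounded order. Lift this ball to a set of representatives of length at most $Cr$. Let $w=\lambda t^l$, where $\lambda$ is a uniform representative and $l$ is independent and uniform on $\{1,\dots,r\}$.

If two values $\lambda t^l$ and $\lambda't^{l'}$ lie in one right coset of some $H\in\mathcal C$, then applying $\Delta$ gives $l=l'$. Hence $\lambda'\lambda^{-1}\in H\cap\Lambda$, and this group has finite image in $\Lambda/Z$. So $P(w\in Hy)\le Cr^{-3}$, and Lemma \ref{criterion} applies.
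\end{Proof}

\section{Long flights}

In the exceptional groups $W(I)$ need not be bounded. What helps is that other flights are as long as the given one, and these carry the walk away from $I$. If they occur with probability $q$, we shall get $W(I)\le Cq^{-1/2}$. For $Y\in G$ and $0<q\le1$ put
\[
D_{Y,q}(f)=D_0(f)+q\|\nabla_Yf\|^2 .
\]
The constants in the next three lemmas do not depend on $Y$, $q$ or the set in question.

\subsection{Three estimates}

\begin{Lemma}\label{zthree}
Let $G=\ZZ^3$ and $b\ge1$. Suppose that $A$ has diameter at most $b(|Y|+1)$, and that every cube of side $r\ge1$ contains at most $br$ points of $A$. Then $W(A,D_{Y,q})\le C_b\,q^{-1/2}$.
\end{Lemma}

\begin{Proof}
We use Lemma \ref{tele}. For $k\ge1$ let $r=2^k$ and $J_k=\lceil r\sqrt q\,\rceil\le r$. Let $\xi_k=u+jY$, with $(u,j)$ uniform on $\{1,\dots,r\}^3\times\{0,\dots,J_k-1\}$. Since $(J_k-1)^2\le r^2q$, we can take $c_k=C4^k$.

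At most $Cr$ pairs $(u,j)$ put $\xi_k$ into a given translate of $-A$. For $Y=0$ this holds because $|A|\le C$ and $J_k\le r$. For $Y\ne0$ at most $C(1+r/|Y|)$ values of $j$ are possible, each with at most $C\min(r,|Y|)$ values of $u$. Conditioning on $\xi_1,\dots,\xi_{k-1}$ we get $\theta_k\le C4^{-k}/J_k$. Hence
\[
W(A,D_{Y,q})^{1/2}\le C+C\sum_{k\ge1}J_k^{-1/2}\le C\log(2/q)\le Cq^{-1/4}.
\]
\end{Proof}

\begin{Lemma}\label{heis}
Let $G$ be a Heisenberg group, with generators $\alpha,\beta,\zeta$, where $\zeta$ is central and $[\alpha,\beta]=\zeta^\kappa$ for some $\kappa\ge1$.

(a) The non-central cyclic subgroups form a $3$-isoperimetric family.

(b) If $Y=\zeta^n\ne e$ and $A\subset\{\zeta^i:|i|\le2|n|\}$, then $W(A,D_{Y,q})\le Cq^{-1/2}$.
\end{Lemma}

\begin{Proof}
(a) The $r^4$ elements $\alpha^i\beta^j\zeta^l$ with $1\le i,j\le r$ and $1\le l\le r^2$ have length at most $Cr$. A coset of a non-central cyclic subgroup maps injectively into a line of $G/\langle\zeta\rangle=\ZZ^2$. So it contains at most $r$ of these elements, and Lemma \ref{criterion} applies.

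(b) With $r$ and $J_k$ as in the previous proof, let $\xi_k=\alpha^i\beta^jY^l$, where $(i,j,l)$ is uniform on $\{1,\dots,r\}^2\times\{0,\dots,J_k-1\}$. Again $c_k=C4^k$. The event that $\xi_k$ lies in a given translate of $A^{-1}$ determines $(i,j)$ and leaves at most five values of $l$. So $\theta_k\le C4^{-k}/J_k$, and we conclude as before.
\end{Proof}

\begin{Lemma}\label{affine}
Let $G$ be dilating and assume $(*)$. Let $g$ and $Y$ be parallel, $T\ge1$ and $|\psi(Y)|\ge|\psi(g^T)|$. Then $A=\{g^j:0\le j\le2T\}$ satisfies $W(A,D_{Y,q})\le Cq^{-1/2}$.
\end{Lemma}

\begin{Proof}
1. Define $k_0\ge0$ by $2^{k_0}\le q^{-1/2}<2^{k_0+1}$. We apply Lemma \ref{tele} with
\[
\xi_k=t^{l_k}\quad(1\le k\le k_0),\qquad \xi_{k_0+i}=tY^{\eta_i}\quad(i\ge1),
\]
where $l_k$ is uniform on $\{1,\dots,2^k\}$ and $\eta_i$ is uniform on $\{0,1\}$. We can take $c_k=C4^{\min(k,k_0)}$.

2. We claim that $\theta_k\le2^{-k}$. If $w,w'\in A^{-1}y$, then $ww'^{-1}=g^j$ with $|j|\le2T$. In particular $\Delta(w)=\Delta(w')$. For $k\le k_0$ the event $w_k\in A^{-1}y$ therefore determines $l_1+\dots+l_k$, which proves the claim.

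For $k=k_0+m$ put $l=l_1+\dots+l_{k_0}$ and $Y_i=t^iYt^{-i}$. Then
\[
w_k=t^l\,u\,t^m,\qquad u=Y_1^{\eta_1}\cdots Y_m^{\eta_m}.
\]
Two outcomes in $A^{-1}y$ have the same $l$, and they satisfy $uu'^{-1}=t^{-l}g^jt^l$. This element is trivial or parallel, and $|\psi(uu'^{-1})|\le2|\psi(g^T)|\le2|\psi(Y)|$. On the other hand $(*)$, applied to $\langle Y_1,\dots,Y_m\rangle$, gives
\[
\psi(uu'^{-1})=\psi(Y)\sum_{i=1}^m(\eta_i-\eta_i')\Delta(t)^i .
\]
As $\Delta(t)\ge4$, the sum has absolute value at least $8/3$ unless $\eta=\eta'$. So the event determines $l$ and $\eta_1,\dots,\eta_m$, and its probability is at most $2^{-k_0}2^{-m}$.

3. Lemma \ref{tele} now yields
\[
W(A,D_{Y,q})^{1/2}\le C\sum_{k\ge0}2^{\min(k,k_0)-k/2}\le C2^{k_0/2}\le Cq^{-1/4}.
\]
\end{Proof}

\subsection{Proof of Theorem \ref{hardy}}

1. In each case we attach to the flight a size $\rho\ge0$ and an element $Y\in G$ with
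\begin{equation}\label{cost}
\|\nabla_Yf\|^2\le C\left(\|\nabla_Xf\|^2+D_0(f)\right).
\end{equation}
Primes refer to an independent copy of the flight. Put $q=P(\rho'\ge\rho\mid\rho)$. Then $P(q\le v)\le v$ for all $v$, so $\EE\,q^{-1/2}\le2$. It suffices to show that for each realization either $W(I)\le C$, or
\begin{equation}\label{goal}
W(I,D_{Y',q})\le Cq^{-1/2}\quad\mbox{whenever }\rho'\ge\rho .
\end{equation}
Indeed, by (\ref{cost}) the average of $D_{Y',q}$ over the second flight, conditioned on $\rho'\ge\rho$, is at most $CD$. Hence (\ref{goal}) implies $W(I)\le Cq^{-1/2}$.

2. \emph{Algebraic flights, $G$ not virtually nilpotent.} If $G$ is not dilating, then $W(I)\le W(\langle g\rangle)\le C$ by Theorem \ref{iso} and Lemma \ref{sobolev}. If $G$ is dilating, Lemma \ref{dichotomy} gives $W(I)\le C$ unless $(*)$ holds, $g$ is parallel and $T\ge1$. Put $Y=X$. Let $\rho=|\psi(X)|$ for these remaining flights and $\rho=0$ for all others. Then (\ref{goal}) is Lemma \ref{affine}.

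3. \emph{Algebraic flights, $G$ virtually nilpotent.} Let $N$ be a torsion-free nilpotent normal subgroup of finite index $m$. Its Hirsch length is at least $3$, since $G$ is not virtually $\ZZ^d$ with $d\le2$. A central series of $N$ with infinite cyclic factors gives a surjection $\pi:N\to Q$ onto a torsion-free nilpotent group of Hirsch length $3$. So $Q$ is $\ZZ^3$ or a group as in Lemma \ref{heis}.

Put $Y=X^m\in N$ and $u=\pi(g^m)$. The set $I$ is covered by $m$ left translates of $\{g^{mj}:0\le j\le2T\}$. This is also true if $g$ has finite order, for then $g^m=e$. Restrict $f$ to $N$ and apply (\ref{project}) to the kernel of $\pi$. In this way it suffices to bound the corresponding Hardy constants in $Q$ of
\[
A=\{u^j:0\le j\le2T\},\qquad\mbox{where }u^T=\pi(Y).
\]
If $Q=\ZZ^3$, let $\rho=|\pi(Y)|$ and use Lemma \ref{zthree}. In the Heisenberg case let $\rho=|n|$ if $\pi(Y)=\zeta^n$, and $\rho=0$ if $\pi(Y)$ is not central. If $\rho=0$, then $A$ lies in a non-central cyclic subgroup, and Lemmas \ref{heis}(a) and \ref{sobolev} give a constant bound. If $\rho>0$, then $u$ is central and (\ref{goal}) follows from Lemma \ref{heis}(b).

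4. \emph{Geodesic flights.} Here a ball of radius $r$ contains at most $2r+1$ points of $I$.

Suppose first that the balls $B(r)$ of $G$ satisfy $|B(r)|\ge cr^4$. In Lemma \ref{tele} let $\xi_k$ be uniform on $B(2^k)$, with $D'=D_0$ and $c_k=4^k$. As $|w_k|\le2^{k+1}$, at most $C2^k$ elements of $I^{-1}y$ are possible values of $w_k$. Each has probability at most $1/|B(2^k)|$. So $\theta_k\le C8^{-k}$ and $W(I)\le C$.

Otherwise $G$ is virtually nilpotent by \cite{ST}, with growth degree less than $4$. By the Bass--Guivarc'h formula and our assumption it has a subgroup $N\cong\ZZ^3$ of finite index. Write $X=Yv$ with $Y\in N$ and $v$ in a fixed finite transversal, so that (\ref{cost}) holds. Let $\rho=T=|X|$.

Split $I$ along the left cosets of $N$ and translate each piece into $N$. The word metrics of $G$ and $N$ are comparable on $N$. So each piece has at most $Cr$ points in a cube of side $r$, and its diameter is at most $CT\le C(|Y'|+1)$ if $\rho'\ge\rho$. Lemma \ref{zthree} gives (\ref{goal}). This completes the proof. \hfill\rule{2mm}{2mm}\abst

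\section{Appendix: Some tools}

Besides elementary facts on nilpotent groups we use two published theorems.

The first is the finitary Gromov theorem of Shalom and Tao \cite{ST}. For each $d$ there is $r_0(d)$ such that a finitely generated group with $|B(r)|\le r^d$ for a single $r\ge r_0(d)$ is virtually nilpotent.

The second is Varopoulos' estimate (see \cite{CSC} and \cite{Woess}, section 14). Let $w_r$ be a product of $r$ independent uniform letters from a symmetric generating $m$-tuple containing $e$. If $|B(r)|\ge cr^{2d}$ for all $r\ge1$, then
\begin{equation}\label{uniform}
\max_yP(w_r=y)\le Cr^{-d},
\end{equation}
where $C$ depends only on $c,d,m$. Together they show that (\ref{uniform}) holds with $C=C(d,m)$ in every group which is not virtually nilpotent.

The following lemmas are versions of standard arguments. The first is the comparison of a walk with its symmetrization, which goes back to \cite{BLP}.

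\begin{Lemma}\label{green}
Let $\Pi$ be a doubly stochastic matrix on a countable set, and put $D'(f)=2\langle f,f-\Pi f\rangle$. If $A$ is finite and $\sum_{y\in A}f(y)^2\le WD'(f)$ for all $f\in\ell^2$, then
\[
\sum_{y,z\in A}\sum_{n\ge0}\Pi^n(y,z)\le2|A|W .
\]
\end{Lemma}

\begin{Proof}
For $0<\lambda<1$ let $f=(1-\lambda\Pi)^{-1}\mathbf 1_A$ and $\tau=\langle\mathbf 1_A,f\rangle$. Then $\tau=\langle f-\lambda\Pi f,f\rangle\ge\lambda D'(f)/2$. By Cauchy--Schwarz, $\tau^2\le|A|WD'(f)\le2|A|W\tau/\lambda$. Now let $\lambda\to1$.
\end{Proof}

The next two lemmas follow the method of \cite{CSC}.

\begin{Lemma}\label{criterion}
Let $\mathcal H$ be a conjugation invariant family of subgroups. Suppose that there is $b\ge1$ such that for every integer $r\ge1$ some random element $w$ satisfies $|w|\le br$ and $P(w\in Hy)\le br^{-3}$ for all $H\in\mathcal H$, $y\in G$. Then $\mathcal H$ is $3$-isoperimetric.
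\end{Lemma}

\begin{Proof}
For cosets $p,p'$ the set $\{w:pw=p'\}$ is a right coset of a member of $\mathcal H$. With $r=\lceil(2b|F|)^{1/3}\rceil$ we therefore have $P(pw\in F)\le1/2$ for all $p\in F$. By (\ref{exit}), $1/2\le br\,\varepsilon(F)$.
\end{Proof}

\begin{Lemma}\label{tele}
Let $D'$ be a quadratic form and $A\subset G$. Let $\xi_1,\xi_2,\dots$ be independent random elements with $\EE\|\nabla_{\xi_k}f\|^2\le c_kD'(f)$ for all $f$, where $c_k\ge1$. Put $w_0=e$, $w_k=\xi_1\cdots\xi_k$ and $\theta_k=\sup_yP(w_k\in A^{-1}y)$. Then
\[
W(A,D')^{1/2}\le\sum_{k\ge0}(\theta_kc_{k+1})^{1/2}.
\]
\end{Lemma}

\begin{Proof}
We may assume that the series converges, so that $\theta_k\to0$. Let $M_k=\EE R_{w_k}$. For $h\in\ell^2(G)$,
\[
\|\mathbf 1_AM_kh\|^2\le\sum_{y\in A}\EE\,h(yw_k)^2=\sum_zh(z)^2P(w_k\in A^{-1}z)\le\theta_k\|h\|^2 .
\]
In particular $\mathbf 1_AM_kf\to0$. Moreover $M_kf-M_{k+1}f=M_k\,\EE\nabla_{\xi_{k+1}}f$. Summing over $k$ gives $\|\mathbf 1_Af\|\le\sum_k(\theta_kc_{k+1}D'(f))^{1/2}$.
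\end{Proof}

For a subgroup $H$ and $f\in\ell^2(G)$ define a function on $H\backslash G$ by $f^H(Hy)=(\sum_{h\in H}f(hy)^2)^{1/2}$. The triangle inequality in $\ell^2(H)$ gives the first of the relations
\begin{equation}\label{project}
\|\nabla_wf^H\|\le\|\nabla_wf\|,\qquad\sum_{y\in A}f(y)^2\le\sum_{p\in\{Hy:\,y\in A\}}f^H(p)^2 ,
\end{equation}
and the second is immediate.

\begin{Lemma}\label{sobolev}
If $\mathcal H$ is $3$-isoperimetric, then $\sup_{H\in\mathcal H}W(H,D_0)<\infty$.
\end{Lemma}

\begin{Proof}
Let $\varphi\ge0$ be finitely supported on $H\backslash G$. Applying the isoperimetric inequality to its level sets, we get
\[
\|\varphi\|_{3/2}\le\int_0^\infty|\{\varphi>v\}|^{2/3}\,dv\le C\sum_{s\in\Sigma}\|\nabla_s\varphi\|_1 .
\]
Take $\varphi=(f^H)^4$ with $f$ finitely supported. By Cauchy--Schwarz and (\ref{project}),
\[
\|f^H\|_6^4\le CD_0(f)^{1/2}\|f^H\|_6^3 .
\]
Hence $\sum_{h\in H}f(h)^2\le\|f^H\|_6^2\le CD_0(f)$. This extends to all of $\ell^2(G)$ by continuity.
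\end{Proof}

\end{document}
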